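\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\del}{\partial}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Trisecting 3--manifold bundles over $S^1$]{A short proof of Koenig's theorem on trisections of 3--manifold bundles over $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the mapping torus of a diffeomorphism of a closed 3--manifold. Koenig proved that $X$ has a $(3g+1;g+1)$--trisection if the diffeomorphism preserves or exchanges the two sides of a genus $g$ Heegaard surface, using a different construction in each case. We give one short argument for both. It shows that the 2--handles in a standard handle decomposition of $X$ are attached along part of a graph whose exterior is a genus $g$ handlebody with $2g$ boundary parallel arcs removed and one 1--handle added.
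\end{abstract}

\maketitle

\section{Introduction}

A \emph{$(h;k_1,k_2,k_3)$--trisection} of a closed smooth 4--manifold $X$ expresses it as a union of three 4--dimensional handlebodies $X_i\cong\natural^{k_i}S^1\times B^3$. Any two of them must meet, along their boundaries, in a 3--dimensional handlebody of genus $h$ bounded by the surface $X_1\cap X_2\cap X_3$. When every $k_i$ equals $k$ we speak of an \emph{$(h;k)$--trisection}. These decompositions were introduced by Gay and Kirby \cite{GK}.

Throughout, $M=H_1\cup_\Sigma H_2$ is a closed connected 3--manifold with a Heegaard splitting of genus $g$, and
\[
X=([0,2]\times M)\big/\,(2,x)\sim(0,\varphi(x))
\]
is the bundle over $S^1$ with monodromy $\varphi\colon M\to M$. We take $X$ to be orientable, as the definition of a trisection requires, and we round corners without comment. The map $\varphi$ \emph{preserves} the splitting if it takes each $H_i$ to itself, and \emph{flips} the splitting if it exchanges $H_1$ and $H_2$.

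Gay and Kirby found a $(6g+1;2g+1)$--trisection of $X$ when the splitting is preserved \cite{GK}. Baykur and Saeki reached genus $3g+1$ for monodromies that leave a Morse function for the splitting invariant \cite{BS}. The general statement is due to Koenig \cite{K}, who also observed that it is sharp for $S^1\times\#^g(S^1\times S^2)$. Our purpose is to give a simpler proof of it.

\begin{thm}[Koenig]\label{main}
If $\varphi$ preserves or flips a Heegaard splitting of $M$ of genus $g$, then $X$ admits a $(3g+1;g+1)$--trisection.
\end{thm}

Koenig cuts $X$ into blocks, in one pattern when $\varphi$ flips the splitting and in another when $\varphi$ preserves it. He corrects each decomposition with three tubes, and then identifies four pairwise intersections piece by piece, one for the first pattern and three for the second. Dissler \cite{D} and Moussard \cite{Mo} extended this method to manifolds with boundary and to higher dimensions. Kegel and Schm\"aschke \cite{KS} gave a different proof in the preserving case. It builds on Meier's trisections of spun manifolds \cite{Me} and on a factorization of the monodromy into elementary handle maps. Both \cite{K} and \cite{KS} also produce trisection diagrams, which we do not attempt.

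The proof below has no cases and does not factor the monodromy. It starts from the observation that a spine of $H_1$ can be pushed into $\Sigma$. Its image under $\varphi$ then lies in $\Sigma$ too, whatever $\varphi$ does to the two sides. After that, only one 3--manifold depending on $\varphi$ has to be recognized as a handlebody, and its genus appears as $g+2g+1$.

The tools are standard. We use the usual handle decomposition of a mapping torus; see \cite{H} for its analogue for open books. We turn it into a trisection as in \cite[Lemma 14]{GK} and \cite[Proposition 4.2]{MSZ}. This conversion has been used to bound the trisection genus of other manifolds, for example in \cite{A,NO}, and we include its short proof. Our pieces $X_1$ and $X_3$, each a thickened handlebody with a tube, have the same shape as Koenig's. What we add is the positioning of the spine and the graph constructed in Steps 2 and 3.

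\section{The Main Theorem}

The \emph{exterior} of a graph in a 3--manifold is the complement of an open regular neighborhood of it, and the \emph{rank} of a graph is its first Betti number.

\begin{lem}[\cite{GK,MSZ}]\label{convert}
Suppose that a closed 4--manifold is built from a 4--dimensional handlebody $X_1$ of genus $k_1$ by attaching $n$ 2--handles along a link $L\subset\del X_1$ and capping off with a 4--dimensional handlebody $X_3$ of genus $k_3$. If $L$ is contained in a graph $G\subset\del X_1$ whose exterior $E$ is a handlebody of genus $h$, then the 4--manifold has an $(h;k_1,h-n,k_3)$--trisection.
\end{lem}

\begin{proof}
The regular neighborhood $A$ of $G$ has the same boundary as $E$, so it too is a handlebody of genus $h$. We may take the 2--handles to be attached inside $A$. Push the interior of $A$ into $X_1$, remove from $X_1$ the copy of $[0,1]\times A$ that is swept out, and let $X_2$ be the union of this copy with the 2--handles. Then $X_1\cap X_2\cong A$ and $X_1\cap X_3=E$, while $X_2\cap X_3$ is the result of surgery on $A$ along $L$. All three have boundary $\del A$.

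Now $A$ consists of solid tori around the components of $L$, together with some balls, joined by 1--handles. Surgery on the core of a solid torus gives a solid torus, so $X_2\cap X_3$ is a handlebody. The trace of such a surgery is a 4--ball, by handle cancellation, so $X_2$ consists of 4--balls joined by 1--handles. It is connected and has Euler characteristic $1-h+n$, so it is a handlebody of genus $h-n$.
\end{proof}

We now prove Theorem \ref{main}. Let $\Gamma\subset\Int H_1$ be a spine of $H_1$ that is a wedge of $g$ circles, with vertex $v$. Pushing each circle out to the boundary of its 1--handle isotopes $\Gamma$ into $\Sigma$. Since $\varphi(\Sigma)=\Sigma$, the graph $\varphi(\Gamma)$ can be isotoped into $\Sigma$ as well. An isotopy of $\varphi$ does not change $X$, so we may assume that
\begin{equation}\label{level}
\varphi(\Gamma)\text{ lies in a surface }\Sigma'\subset\Int H_1\text{ parallel to }\Sigma.\tag{$*$}
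\end{equation}
This is the only property of $\varphi$ used from here on. Put $I=[0,1]$ and $J=[1,2]$, and abbreviate $\{t\}\times S$ to $t\times S$.

\medskip
\noindent\textit{Step 1: The handles}

The handlebody $H_2$ consists of $g$ 2--handles, attached to $H_1$ along curves $\beta_1,\dots,\beta_g\subset\Sigma$, and a ball $C$. Let $N$ be a regular neighborhood of $\Gamma$ so thin that $N$ and $\varphi(N)$ lie in $\Int H_1$. It consists of a ball $B$ around $v$, as small as we like, and $g$ 1--handles whose cores are arcs $e_1,\dots,e_g\subset\Gamma$. Set
\[
X_1=(I\times H_1)\cup(J\times B),\qquad
X_3=(J\times\overline{M-N})\cup(I\times C).
\]
Since $\overline{M-N}\cong H_2$, each of these is a thickened genus $g$ handlebody with one 1--handle attached. So each is a 4--dimensional handlebody of genus $g+1$.

The rest of $X$ consists of the products of $I$ with the 2--handles of $H_2$ and the products of $J$ with the 1--handles of $N$. These are $2g$ disjoint 4--dimensional 2--handles, attached to $X_1$ along the link $L$ with components
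\[
\tfrac12\times\beta_i\quad\text{and}\quad\del(J\times e_i),\qquad i=1,\dots,g.
\]
By Lemma \ref{convert}, it suffices to find a graph $G\supset L$ in $\del X_1$ whose exterior is a handlebody of genus $3g+1$. We first ignore the 1--handle $J\times B$ and work in $W=\del(I\times H_1)$.

\medskip
\noindent\textit{Step 2: A graph in $W$}

Join each $\beta_i$ by an arc to a base point, to form a connected graph $K\subset\Sigma$ of rank $g$. The exterior $V$ of $1\times\Gamma$ in $W$ is $0\times H_1$ with a collar added, so it is a handlebody of genus $g$. The surfaces $\del V$, $\frac12\times\Sigma$ and $0\times\Sigma'$ are parallel, and we regard them as the levels of depth $0$, $1$ and $2$ in a collar $\del V\times[0,3]\subset V$. The graph $\frac12\times K$ lies at depth $1$, and by \eqref{level} the graph $0\times\varphi(\Gamma)$ lies at depth $2$.

Choose an arc $a$ that runs radially from $(1,v)$ to $\del V$, and then transversely to the levels through a point of $\frac12\times K$ to $(0,\varphi(v))$. After a level preserving change of coordinates on the collar, $a\cap V=\{p\}\times[0,2]$. Let
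\[
G_0=(1\times\Gamma)\cup(\tfrac12\times K)\cup(0\times\varphi(\Gamma))\cup a .
\]
We claim that the exterior of $G_0$ in $W$ is a handlebody of genus $3g$.

Contracting a maximal tree of $K$ within its level does not change this exterior. So in proving the claim we may suppose that the graphs at depths $1$ and $2$ are both wedges of $g$ circles with vertex on $a$. Remove from $V$ a neighborhood $D\times[0,2+\varepsilon]$ of $a\cap V$, where $D$ is a small disk around $p$. This only dents $V$. What is left of the circles is a set of $2g$ properly embedded arcs, each of the form $c\times\{d\}$ with $d=1$ or $2$.

The rectangle $c\times[0,d]$ has three sides on the boundary of the dented handlebody, and its fourth side is $c\times\{d\}$. It misses all the other arcs of depth at least $d$. Hence, if we drill out the deeper arcs first, every arc is boundary parallel at the time it is drilled. Drilling a boundary parallel arc amounts to attaching a 1--handle, whose cocore is what remains of the rectangle. So the exterior of $G_0$ is a handlebody of genus $g+2g$, as claimed.

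\medskip
\noindent\textit{Step 3: Passing over the 1--handle}

We get $\del X_1$ from $W$ by deleting the interiors of the balls $1\times B$ and $0\times\varphi(B)$ and inserting $J\times\del B$. For small $B$, the graph $G_0$ meets each ball in $2g+1$ radii, one of which belongs to $a$. Deleting these leaves a graph $G_1\supset L\cap W$ with $2g+1$ loose ends on each sphere. The $2g$ strands $J\times\del e_i$ of $L$ pair up all of these ends except the two on $a$. Join those two by one more strand in $J\times\del B$, disjoint from $L$ and transverse to the spheres $t\times\del B$.

After a level preserving change of coordinates on $J\times\del B$, the strands form a product $J\times P$ with $P$ finite. Choose an arc $T\subset\del B$ containing $P$, and let
\[
G=G_1\cup(J\times P)\cup(\tfrac32\times T).
\]
This graph contains $L$. The sphere $\frac32\times\del B$ meets $G$ in an arc, so it meets the exterior of $G$ in a disk. Cutting the exterior of $G$ along this disk leaves the exterior of $G_0$, with a collar added along each of the two punctured spheres in its boundary. Thus the exterior of $G$ is obtained from that of $G_0$ by attaching a 1--handle, and it is a handlebody of genus $3g+1$.

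Lemma \ref{convert}, with $h=3g+1$, $n=2g$ and $k_1=k_3=g+1$, now gives a $(3g+1;g+1)$--trisection of $X$.\qed

\begin{rem}\label{general}
The same proof gives a bound for an arbitrary monodromy. By general position we can isotope $\varphi$ so that $\varphi(\Gamma)$ misses the spines of $H_1$ and $H_2$, and then so that it lies in a thin product neighborhood of $\Sigma'$. There it has a diagram on $\Sigma'$ with some number $m$ of crossings. Add to $G_0$ a short vertical edge at each crossing. (Adding a handle for each crossing is a familiar device; compare \cite{GK,Kep}.) Contracting the new edges does not change the exterior, and it leaves a connected graph of rank $g+m$ at depth $2$. Contract a maximal tree of this graph too. Step 2 now drills $2g+m$ arcs, and so $X$ has a $(3g+m+1;\,g+1,\,g+m+1,\,g+1)$--trisection.
\end{rem}

\section{Further Questions}

The argument suggests two questions that we have not settled. The first concerns how much weaker \eqref{level} is than the hypothesis of Theorem \ref{main}.

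\begin{question}
Which diffeomorphisms satisfy \eqref{level}, up to isotopy, for some Heegaard splitting of $M$ of minimal genus?
\end{question}

The second compares the available constructions.

\begin{question}
Up to relabelling the three pieces, is the trisection constructed here diffeomorphic to those of \cite{K} and \cite{KS}?
\end{question}

\end{document}
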